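\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cU{{\mathcal U}}
\def\del{{\partial}}
\def\eps{{\varepsilon}}

\begin{document}

\title{Seifert surfaces for simple knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}
We classify the incompressible Seifert surfaces of every simple knot in a lens space $L(p,q)$.
All of them are taut, and their isotopy classes are the lattice points of a box whose sides are computed from the Euclidean algorithm on $(p,q)$.
In particular, the surface is unique exactly when the order of the knot divides at most one remainder, which answers a question of Baker in the negative.
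The argument also gives a short topological proof of Greene and Luecke's characterization of the fibered simple knots.

\section{Introduction.}

\subsection{Background.}

Take a genus-1 Heegaard splitting of a lens space and a meridian disk in each solid torus, with boundaries that meet minimally.
Joining two of the intersection points by an arc in each disk produces a {\bf simple knot}.
These knots are central to the study of lens space surgeries.
The Berge conjecture predicts that they include every knot in a lens space with an integral surgery to $S^3$ \cite{berge}.
They are {\bf Floer minimal}, in that their knot Floer homology has the least possible rank, and they are conjectured to be the only non-trivial knots in lens spaces with this property \cite{bgh,hedden,rasmussen}.
Ni and Wu showed that they minimize rational genus in their homology classes \cite{niwu}.

Greene and Luecke took up the study of their Seifert surfaces \cite{gl}.
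They determined which simple knots fiber, computed the leading coefficient of the Alexander polynomial, and built one taut Seifert surface for each simple knot.
They left open the following question of Baker \cite[Question 1.9]{gl}.

\begin{ques}
\label{q: baker}
Is the taut Seifert surface of a simple knot always unique up to isotopy?
\end{ques}

\noindent
The answer is yes for a fibered knot.
For the others, one would like a list of all Seifert surfaces, like the one that Hatcher and Thurston gave for 2-bridge knots \cite{ht}.
We give such a list.

\subsection{The main result.}

Fix coprime integers $p>q>0$.
The Euclidean algorithm produces {\bf remainders} $r_i$ and {\bf coefficients} $d_i$ by the rule
\[
r_{-1}=p, \qquad r_0=q, \qquad r_{i-1}=d_{i+1}r_i+r_{i+1} \quad (0 \le i<n),
\]
ending with $r_{n-1}=1$ and $r_n=0$.
For $0<k<p$, the simple knot $K=K(p,q,k)$ has order $\theta=p/\gcd(p,k)$ in homology.
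Choose $q'$ with $qq' \equiv 1 \pmod p$, put $t=q'k\theta/p$, and let $\rho_i \in \{0,\dots,\theta-1\}$ be the residue of $tr_i$ modulo $\theta$.
The integer $t$ is prime to $\theta$, so $\rho_i=0$ iff $\theta \mid r_i$.

Adapting the language of \cite{gl}, call an index $0<i<n$ {\bf harmonic} if $\theta \mid r_i$.
Let $h_1<\dots<h_m$ be the harmonic indices, and set
\[
\sigma_j=\sum_{h_j<i<h_{j+1}} d_{i+1} \, \frac{\rho_i(\theta-\rho_i)}{\theta}, \qquad j=1,\dots,m-1.
\]
We will see that each $\sigma_j$ is a positive integer.

\begin{thm}
\label{thm: main}
Every incompressible Seifert surface for $K(p,q,k)$ is taut.
The isotopy classes of these surfaces are in bijection with the integer points of the box
\[
[0,\sigma_1] \times \dots \times [0,\sigma_{m-1}].
\]
\end{thm}

\noindent
When $m \le 1$, the box is a single point.

\begin{cor}
\label{cor: unique}
A simple knot in $L(p,q)$ has a unique taut Seifert surface iff its order divides at most one of the remainders $r_1,\dots,r_{n-1}$. \qed
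\end{cor}

\begin{cor}
\label{cor: every box}
Every box with positive integer sides arises from a simple knot of order $2$.
In particular, every positive integer is the number of taut Seifert surfaces of some simple knot.
\end{cor}

\begin{proof}
Given $\sigma_1,\dots,\sigma_{m-1}$, let $p/q$ have coefficients
\[
(d_1,\dots,d_{2m+1})=(2,1,2\sigma_1,1,2\sigma_2,\dots,1,2\sigma_{m-1},1,2).
\]
Working backwards from $r_{2m}=1$ shows that $r_i$ is even iff $i$ is odd.
Thus $p$ is even, and for $k=p/2$ we have $h_j=2j-1$.
The $j$-th side of the box is $d_{2j+1}/2=\sigma_j$.
\end{proof}

\noindent
{\em Example.}
The pair $(30,11)$ has remainders $8,3,2,1$ and coefficients $2,1,2,1,2$.
The knot $K(30,11,15)$ has $\theta=2$, $m=2$, and $\sigma_1=1$, so it has exactly two incompressible Seifert surfaces.
Both are once-punctured tori, by Theorem \ref{thm: layers} below.

\subsection{Essential notation.}
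\label{ss: notation}

Let $T=\bR^2/\bZ^2$, and let $\alpha$ and $\beta$ be the closed geodesics through the origin in the directions $(1,0)$ and $(q,p)$.
Form $L(p,q)$ from $T \times I$ by attaching a solid torus below with meridian disk $D_\alpha$ bounded by $\alpha$, and a solid torus above with meridian disk $D_\beta$ bounded by $\beta$.
Put $c=(k/p,0)$, and let $z,w \in \alpha \cap \beta$ be the images of $0$ and $c$.
Then $K$ is the union of $\{z,w\} \times I$ with an arc in each of $D_\alpha$ and $D_\beta$.
Its exterior $X$ is irreducible, since $K$ does not lie in a ball.

Fix an oriented meridian $\mu \subset \del X$.
A {\bf Seifert surface} is a connected, oriented, properly embedded surface in $X$ with non-empty boundary, each of whose boundary curves has positive intersection number with $\mu$.
It is {\bf taut} if its Euler characteristic is as large as possible.
Cutting $X$ along a Seifert surface $F$ gives a manifold $M_F$ with two copies of $F$ in its boundary.
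The co-orientation points out of $M_F$ along one copy, $R_+(M_F)$, and into $M_F$ along the other, $R_-(M_F)$.

The group $H_2(X,\del X)$ is infinite cyclic, and it has a generator that meets $\mu$ algebraically $\theta$ times.
Every Seifert surface represents this generator, because it is connected and non-separating.
We use two consequences.

\begin{enumerate}
\item[(S1)]
If the boundary curves of an oriented surface all meet $\mu$ positively, $\theta$ times in total, then exactly one component of the surface has boundary.
\item[(S2)]
If $F$ and $G$ are disjoint Seifert surfaces, then $G$ separates $M_F$ into two parts $M_\pm \supset R_\pm(M_F)$, and the curves of $\del F$ and $\del G$ alternate on $\del X$.
\end{enumerate}

\subsection{Secondary results.}

The {\bf Kakimizu complex} of $K$ has a vertex for each isotopy class of taut Seifert surface.
A set of vertices spans a simplex if every two of them have disjoint representatives \cite{kakimizu}.

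\begin{thm}
\label{thm: kakimizu}
Two points $y,y'$ of the box have disjoint representatives iff there exists $\eta \in \{0,1\}^m$ with $y'_j-y_j=\eta_{j+1}-\eta_j$ for all $j$.
Thus, the Kakimizu complex is the triangulation of the box cut out by the hyperplanes $y_j+\dots+y_{j'} \in \bZ$.
\end{thm}

We also describe the complement of each surface.
Let $A$ be an annulus in a surface $F$, and remove $A \times I$ from $F \times I$.
Replace it by a solid torus, on whose boundary the two annuli $A \times \del I$ now wind $\nu \ge 1$ times around the core.
We call the result a {\bf layer of multiplicity} $\nu$.
It is a product when $\nu=1$.

\begin{thm}
\label{thm: layers}
Let $F$ be an incompressible Seifert surface for $K$.
Then $M_F$ is a handlebody, and
\[
\chi(F)=\theta-\sum_{i=0}^{n-1} d_{i+1} \, \frac{\rho_i(\theta-\rho_i)}{\theta}.
\]
If $m=0$, then $M_F$ is a product.
Otherwise, $m-1$ disjoint Seifert surfaces cut it into layers of multiplicities $d_{h_1+1}+1,\dots,d_{h_m+1}+1$, in some order.
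In every case,
\[
|H_1(M_F,R_-(M_F))|=\prod_{j=1}^m (d_{h_j+1}+1).
\]
\end{thm}

\noindent
It follows that $K$ fibers iff $m=0$, which is the main theorem of \cite{gl}.
The product is the one that Greene and Luecke found for the leading coefficient of the Alexander polynomial \cite[Proposition 1.5 and Theorem 1.7]{gl}.
Each of its factors is now the winding number of an annulus on a solid torus.
Our proofs do not use these results of \cite{gl}.

\subsection{Complements.}

{\em Earlier methods.}
Reading surfaces off a path in the Farey tessellation, with a choice between two saddles at each step, is the idea of Hatcher and Thurston \cite{ht}.
For one-sided surfaces in lens spaces, a related construction goes back to Bredon and Wood \cite{bw}.
Greene, Liang, and Luecke study planar Seifert surfaces for simple knots through their intersections with twice-punctured Heegaard tori, on which at most four classes of arcs appear \cite{gll}.
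Reducing a classification to the case of disjoint surfaces is the method of Scharlemann--Thompson and Kakimizu \cite{st,kakimizu}.
Finding the disjoint surfaces by means of product disks follows Gabai and Kobayashi \cite{gabai,kobayashi}, and Sakuma computed Kakimizu complexes in this way for special arborescent links \cite{sakuma}.
The new ingredients here are a branched surface whose weights are barycentric coordinates, and the analysis of its complement.

{\em Other $L$-spaces.}
A simple knot of order $\theta$ in a lens space of order $\theta^2$ fibers, and Greene and Luecke ask whether the bound behind this fact extends to Floer minimal knots in other $L$-spaces \cite[Corollary 1.4]{gl}.
It does not.
The connected sum of $K(12,5,6)$ with a Heegaard core of $L(3,1)$ has order $6$ in an $L$-space of order $36$.
By the K\"unneth formula \cite{os}, it is Floer minimal and has rank $3$ in its top Alexander grading, so it does not fiber.

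{\em Scope.}
Our theorems concern simple knots.
They do not settle the Berge conjecture, or whether Floer minimal knots in lens spaces are simple.
We also leave open whether \cite[Corollary 1.3]{gl} holds in an arbitrary $L$-space.

\subsection{Organization.}

Section \ref{s: farey} extracts a sequence of weighted arc systems on $T$ from the Euclidean algorithm.
Section \ref{s: branched} assembles them into a branched surface and describes its complement.
Section \ref{s: finding} shows that the Seifert surfaces it carries are precisely the incompressible ones.
Section \ref{s: criteria} decides when two of them are isotopic or disjoint and completes the proofs.

\section{Simple knots and the Farey tessellation.}
\label{s: farey}

\subsection{The ladder.}

The vertices of the Farey tessellation are the primitive vectors of $\bZ^2$, taken up to sign, and its edges are the bases of $\bZ^2$.
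Put
\[
v_{-1}=(1,0), \qquad v_0=(0,1), \qquad v_{i+1}=d_{i+1}v_i+v_{i-1},
\]
so that $v_n=(q,p)$.
For $0 \le i<n$, the {\bf fan} of $v_i$ consists of the triangles
\[
\{v_i, \; v_{i-1}+(j-1)v_i, \; v_{i-1}+jv_i\}, \qquad j=1,\dots,d_{i+1}.
\]
Listing the fans in order gives the {\bf ladder}, a strip of triangles leading from $v_{-1}$ to $v_n$.
Its {\bf rungs} are the edges shared by consecutive triangles.

Define $\lambda: \bZ^2 \to \bR/\bZ$ by $\lambda(v)=\det(c,v)$.
Its image has order $\theta>1$.
We have
\[
\lambda(v_i)=(-1)^i \, t r_i/\theta,
\]
since the two sides agree for $i=-1,0$ and obey the same recursion.
Call a vertex $v$ {\bf null} if $\lambda(v)=0$.
Thus $v_{-1}$ and $v_n$ are null, and any other $v_i$ is null iff $i$ is harmonic.
No two null vertices are adjacent.

Let $\|x\|$ denote the distance from $x$ to $0$ in $\bR/\bZ$.
The {\bf length} of an edge $\{v,v'\}$ is the integer
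\[
\theta \cdot \min(\|\lambda(v)\|,\|\lambda(v')\|).
\]
It vanishes iff the edge has a null vertex.
Let $e_1,\dots,e_N$ be the rungs of positive length, in order, and let $s_1,\dots,s_N$ be their lengths.
They cut the ladder into {\bf runs}, numbered $0,\dots,N$.
A run is either a single triangle with no null vertex, or else the set of all triangles of the ladder at one null vertex.
There are three possibilities for the second kind:
\begin{itemize}
\item
runs $0$ and $N$ are the single triangles at $v_{-1}$ and $v_n$;
\item
if $h$ is harmonic, then the run at $v_h$ has $d_{h+1}+2$ triangles, namely its fan and one more at each end; and
\item
the run at any other null vertex has two triangles.
\end{itemize}

\begin{lem}
\label{lem: sums}
Suppose that $-1 \le h<h' \le n$ and that $v_h$ and $v_{h'}$ are null.
Then the lengths of the rungs between their runs add up to $\sum_{h<i<h'} d_{i+1}\rho_i(\theta-\rho_i)/\theta$.
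\end{lem}

\begin{proof}
Put $f(x)=\|x\|(1-\|x\|)$.
Then
\[
\min(\|x\|,\|x'\|)=f(x)+f(x')-\tfrac12 f(x+x')-\tfrac12 f(x-x'),
\]
as one checks by taking $0 \le x' \le x \le 1/2$.
The two triangles containing an edge $\{v,v'\}$ have third vertices $v \pm v'$.
Hence its length is the sum of two shares, where the share of the triangle $\{v,v',v''\}$ is
\[
\tfrac{\theta}{2}\big( f(\lambda(v))+f(\lambda(v'))-f(\lambda(v'')) \big).
\]
Both shares vanish if $v$ is null.
A triangle in the fan of $v_i$ has two edges containing $v_i$, and its shares in them add up to $\theta f(\lambda(v_i))=\rho_i(\theta-\rho_i)/\theta$.
Now sum over the fans of $v_{h+1},\dots,v_{h'-1}$.
This counts both shares of every rung between the edges $\{v_h,v_{h+1}\}$ and $\{v_{h'-1},v_{h'}\}$, and these two edges contribute nothing.
\end{proof}

\subsection{Arcs and weights.}
\label{ss: arcs}

Let $\Lambda=c+\bZ^2$, the set of lifts of $w$.
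We identify a point $a \in \Lambda$ with the path in $T$ from $z$ to $w$ covered by the segment from $0$ to $a$.
We co-orient each such path towards its left.

The three vertices of a Farey triangle are three directions, and the lines through $\Lambda$ in these directions triangulate the plane.
The origin lies on one of the lines in direction $v$ iff $v$ is null.
So the origin is interior to a triangle if the Farey triangle has no null vertex, and otherwise it is interior to an edge in the null direction.
Weight the three or two corners of this cell by $\theta$ times the barycentric coordinates of the origin.
The weights are positive integers with sum $\theta$.
They are the same for all triangles of a run, and we write $\omega_i$ for the weighted system of arcs that belongs to run $i$.

If $\omega_i$ has three arcs, then they cut $T$ into a hexagon.
If it has two, then they form a closed geodesic in the null direction, and they cut $T$ into an annulus.
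In particular, the arcs of $\omega_0$ make up $\alpha$, and those of $\omega_N$ make up $\beta$.

Now consider the rung $e_i$.
Neither of its vertices is null, so the origin is interior to a parallelogram $\Pi_i$ with corners in $\Lambda$ and sides given by $e_i$.
This parallelogram is a fundamental domain for $T$.
The segments from the origin to its corners cut it into four triangles, and opposite triangles are glued together in $T$.
Thus the corners give four disjoint arcs, which cut $T$ into two quadrilaterals.
Each quadrilateral has all four arcs as sides, and opposite sides come from opposite corners of $\Pi_i$.

The two Farey triangles at $e_i$ correspond to the two diagonals of $\Pi_i$.
Consider all weightings of the four corners with total weight $1$ and barycenter $0$.
They form a segment, along which weight shifts from the ends of one diagonal to the ends of the other, and its endpoints are $\omega_{i-1}/\theta$ and $\omega_i/\theta$.
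If the origin has coordinates $(x,x')$ in the unit square $\Pi_i$, then the weight at the corner $(1,1)$ ranges from $\max(0,x+x'-1)$ to $\min(x,x')$.
This interval has length $\min(\|x\|,\|x'\|)=s_i/\theta$.

Therefore, in passing from $\omega_{i-1}$ to $\omega_i$, two {\bf falling} arcs each lose weight $s_i$, and two {\bf rising} arcs each gain weight $s_i$.
The falling arcs are the ends of the diagonal that belongs to the earlier Farey triangle.
One quadrilateral, $Q_i$, lies to the left of both falling arcs and to the right of both rising arcs.
The other, $Q_i'$, lies on the opposite side of each.

\section{A branched surface and its blocks.}
\label{s: branched}

\subsection{Construction of the Seifert surfaces.}

Take $I=[0,N+1]$.
Let $\cB \subset X$ be the union of the following disks, its {\bf sectors}.
\begin{itemize}
\item
For each $0 \le i \le N$ and each arc $a$ of $\omega_i$, take the {\bf wall} $a \times [i,i+1]$.
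When $i=0$ or $N$, enlarge it by the half of $D_\alpha$ or $D_\beta$ that lies between $a$ and $K$.
\item
For each $1 \le i \le N$, take the quadrilaterals $Q_i$ and $Q_i'$ in the level $T \times \{i\}$.
\end{itemize}
Bend each quadrilateral downwards along the falling arcs and upwards along the rising arcs, so that it joins the walls tangentially.
This makes $\cB$ a branched surface, whose branch locus consists of disjoint arcs.
The co-orientation of the walls extends over $\cB$.
It points down on $Q_i$ and up on $Q_i'$.

Let
\[
\cU=\{u \in \bZ^N : 0 \le u_i \le s_i \text{ for all } i\}.
\]
For $u \in \cU$, weight the walls by the $\omega_i$, weight $Q_i$ by $u_i$, and weight $Q_i'$ by $s_i-u_i$.
These weights satisfy the branch equations, so they define a surface $F_u$ carried by $\cB$.

The boundary of $F_u$ runs monotonically along $K$ and meets $\mu$ in $\theta$ points.
Every sector meets $\del X$, so $F_u$ has no closed components.
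By (S1), it is a Seifert surface.
The part of it below level $1$ consists of $\theta$ disks, each sheet over a quadrilateral adds a band, and the halves of $D_\beta$ are attached along single arcs.
Hence
\begin{equation}
\label{eq: chi}
\chi(F_u)=\theta-(s_1+\dots+s_N).
\end{equation}

\subsection{Blocks.}

The complement of a neighborhood of $\cB$ has one component $P_i$ for each run.
We call it a {\bf block}.
Its {\bf floor} is $Q_i \cup Q_i'$, and its {\bf ceiling} is $Q_{i+1} \cup Q_{i+1}'$, except that $P_0$ has no floor and $P_N$ has no ceiling.
Let $R_+(P_i)$ and $R_-(P_i)$ be the parts of its boundary where the co-orientation of $\cB$ points out and in, respectively.
Each consists of one face of every wall of $\omega_i$, joined by quadrilaterals:
\begin{equation}
\label{eq: sides}
Q_i, \, Q'_{i+1} \subset R_+(P_i), \qquad Q'_i, \, Q_{i+1} \subset R_-(P_i).
\end{equation}
A floor quadrilateral joins the walls of the two arcs that rise at level $i$.
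A ceiling quadrilateral joins the walls of the two arcs that fall at level $i+1$.

\begin{lem}
\label{lem: blocks}
If $i \in \{0,N\}$ or $\omega_i$ has three arcs, then $P_i$ is a ball and $R_\pm(P_i)$ are disks.
Otherwise, $P_i$ is a solid torus and $R_\pm(P_i)$ are annuli that wind $\nu$ times around it, where $\nu+1$ is the number of triangles in run $i$.
\end{lem}

\begin{proof}
The block $P_0$ is a solid torus cut along a meridian disk, and each of $R_\pm(P_0)$ consists of two walls joined by one quadrilateral.
The same goes for $P_N$.
Every other block is the product of an interval with the complement of the arcs of $\omega_i$.

Suppose that $\omega_i$ has three arcs, so that $P_i$ is a ball.
The arcs are the corners of a triangle in the plane.
The pair that rises at level $i$ spans the side in the direction of the Farey vertex opposite $e_i$.
The pair that falls at level $i+1$ spans the side in the direction of the vertex opposite $e_{i+1}$.
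These pairs are different, so each of $R_\pm(P_i)$ is a chain of three walls joined by two quadrilaterals.
It is a disk.

Suppose instead that $\omega_i$ has two arcs, so that $P_i$ is a solid torus.
Change coordinates so that the null vertex is $(1,0)$ and the arcs are $(x,0)$ and $(x-1,0)$, with $0<x<1$.
Then $e_i=\{(b,1),(b+1,1)\}$ and $e_{i+1}=\{(b',1),(b'+1,1)\}$ for some integers $b,b'$, and the run has $|b-b'|+1$ triangles.
The other two corners of $\Pi_i$ are $(x+b,1)$ and $(x-1-b,-1)$.
Lift the annulus between the arcs to the strip $\bR \times [0,1]$.
One floor quadrilateral joins $[x-1,0] \times \{0\}$ to $[b,b+x] \times \{1\}$.
The ceiling quadrilateral that meets the same two wall faces joins $[x-1,0] \times \{0\}$ to $[b',b'+x] \times \{1\}$.
Together with those faces, they form an annulus that winds $|b-b'|$ times.
This is one of $R_\pm(P_i)$, and the other is parallel to it.
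\end{proof}

Thus, the block of a harmonic vertex $v_h$ has $\nu=d_{h+1}+1 \ge 2$.
We call these the {\bf harmonic blocks} and list them in order as $P_{i_1},\dots,P_{i_m}$.
Every other block is a product between $R_-$ and $R_+$.

\subsection{Moving across a block.}
\label{ss: moves}

For $\eps=(\eps_0,\dots,\eps_N) \in \{0,1\}^{N+1}$, define $\delta\eps \in \bZ^N$ by $(\delta\eps)_i=\eps_i-\eps_{i-1}$.
Let $1_i$ denote the vector whose only non-zero entry is $\eps_i=1$.

Suppose that $u$ and $u+\delta 1_i$ both lie in $\cU$.
By \eqref{eq: sides}, this means that every sector of $R_-(P_i)$ has positive weight in $F_u$.
The sheets of $F_u$ next to $P_i$ then form a copy of $R_-(P_i)$.
Push $F_u$ off itself in the positive direction, and replace this copy by $R_+(P_i)$.
The result is $F_{u+\delta 1_i}$, and we say that we have {\bf moved across} $P_i$.

The region $Y$ between the two surfaces is a product away from $P_i$.
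If $P_i$ is not harmonic, then $Y$ is a product, and the move is an isotopy.
If $P_i$ is harmonic, then $Y$ is a layer of multiplicity $\nu$.
In that case excision gives
\begin{equation}
\label{eq: excision}
H_*(Y,R_\pm(Y)) \cong H_*(P_i,R_\pm(P_i)) \cong \bZ/\nu,
\end{equation}
supported in degree $1$ and generated by the core of $P_i$.

\begin{lem}
\label{lem: stack}
Suppose that $u$ and $u+\delta\eps$ lie in $\cU$.
Starting from $F_u$, we can move across every block exactly once, beginning with the blocks for which $\eps_i=1$.
The regions swept out by these moves fill $M_{F_u}$.
In particular, $F_u$ and $F_{u+\delta\eps}$ can be made disjoint.
\end{lem}

\begin{proof}
The condition $u+\delta\eps \in \cU$ says that $\eps_i \ge \eps_{i-1}$ whenever $u_i=0$, and that $\eps_{i-1} \ge \eps_i$ whenever $u_i=s_i$.
Since $s_i>0$, at most one of these applies to each $i$.
So they orient some edges of the path on $\{0,\dots,N\}$, and this defines a partial order.
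The vectors $\eps$ that satisfy the condition are the indicator functions of its upper sets.
Any upper set belongs to a chain of upper sets that grows one element at a time from the empty set to the full set.
Perform the moves in this order, each time pushing off within $M_{F_u}$.
The final surface is parallel to $R_+(M_{F_u})$.
\end{proof}

\section{Finding all Seifert surfaces.}
\label{s: finding}

\subsection{Disjoint surfaces.}

The following result is the heart of the classification.
It does not assume that $F_u$ is incompressible.

\begin{prop}
\label{prop: neighbors}
Let $G$ be a Seifert surface that is disjoint from $F_u$ and incompressible in $M_{F_u}$.
Then $G$ is isotopic to $F_{u+\delta\eps}$ for some $\eps \in \{0,1\}^{N+1}$ with $u+\delta\eps \in \cU$.
\end{prop}

\begin{proof}
Write $M=M_{F_u}$.
It is irreducible, since $X$ is irreducible and $F_u$ is connected with non-empty boundary.

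{\em Step 1: cutting $M$ into pieces.}
The manifold $M$ is the union of the blocks and of {\bf slabs}, the balls that lie between consecutive sheets of $F_u$ over a sector.
These pieces meet along disjoint disks of two kinds.
A {\bf bigon} lies over a branch arc, between two consecutive sheets.
A {\bf window} is a quadrilateral of weight zero, and it lies between two consecutive blocks.
There is at most one window at each level.

The boundary of a bigon meets $\del X$ in two arcs, and that of a window meets it in four.
Each such arc spans one of the annuli of $\del X \cap M$.
By (S2), we may take $\del G$ to consist of the cores of these annuli, crossing each arc once.
Innermost disk arguments then remove all circles of intersection between $G$ and the bigons and windows.
So $G$ meets each bigon in one arc and each window in two arcs.
We say that $G$ is in {\bf good position}.

In good position, the intersection of $G$ with each piece is incompressible in that piece.
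Indeed, the boundary of a compressing disk bounds a disk in $G$.
That disk misses the arcs of intersection, because they end on $\del G$, so it lies in the piece.
In particular, $G$ meets each slab in a single disk parallel to the sheets.

{\em Step 2: the intersection with a block.}
The four sides of a window $Q$ lie alternately on $R_+(M)$ and $R_-(M)$.
The two arcs of $G$ cut off two opposite sides, and they leave a middle region that lies in $M_+$ or $M_-$.
By \eqref{eq: sides}, $Q$ belongs to $R_+$ of one adjacent block and to $R_-$ of the other.
Say that $Q$ is {\bf reversed} in the block $P$ if $Q \subset R_\pm(P)$ and its middle lies in $M_\mp$.
Each window is then reversed in exactly one of its two blocks.

The reversed windows determine the curves $G \cap \del P$.
By Lemma \ref{lem: blocks} and incompressibility, there are three cases.

\begin{enumerate}
\item[(a)]
No window is reversed in $P$.
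Then $G \cap \del P$ is parallel to $\del R_+(P)$.
So $G \cap P$ is a disk or an annulus, parallel to $R_+(P)$ or to $R_-(P)$.
\item[(b)]
One or two windows are reversed in $P$, and they all lie in the same surface $R=R_+(P)$ or $R_-(P)$.
Deleting them from $R$ leaves a union of disks, whose boundary is $G \cap \del P$.
So $G \cap P$ consists of disks parallel to these.
\item[(c)]
One window in $R_+(P)$ and one in $R_-(P)$ are reversed.
One is in the floor and the other is in the ceiling.
Apart from thin margins, the whole floor then lies on one side of $G$ and the whole ceiling on the other.
Thus $G \cap \del P$ is isotopic to the boundary of a horizontal cross-section of $P$.
So $G \cap P$ is a disk or an annulus with longitudinal boundary, and it is parallel to the floor.
\end{enumerate}
In case (c), call $P$ {\bf crossed}.
The blocks $P_0$ and $P_N$ are never crossed.

In cases (a) and (b), $\chi(G \cap P)$ equals $\chi(R_+(P))$ plus the number of windows reversed in $P$.
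In case (c), it is two less than this.
Now sum over the pieces.
The numbers of slabs, bigons, and windows depend only on $u$, so
\begin{equation}
\label{eq: crossed}
\chi(G)=C-2 \cdot \#\{\text{crossed blocks}\}
\end{equation}
for a constant $C$ that depends only on $u$.

{\em Step 3: no block is crossed.}
Suppose otherwise.
Among all good positions of $G$, choose one in which the lowest crossed block $P_i$ has $i$ as small as possible.
Let $Q$ be the window in its floor.
Take an arc across the middle of $Q$ that joins the two arcs of $G \cap Q$.
Since $G \cap P_i$ is parallel to the floor, this arc and an arc in $G$ together bound a disk in $P_i$.
Isotope $G$ across this disk.

The result is again in good position.
The two arcs in $Q$ have been replaced by the other pair, and no other intersection has changed.
Thus $Q$ is now reversed in $P_{i-1}$ instead of $P_i$, and $P_i$ is no longer crossed.
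By \eqref{eq: crossed}, the number of crossed blocks is unchanged.
Hence $P_{i-1}$ is now crossed, contrary to the choice of $i$.

{\em Step 4: the weights.}
Each $G \cap P_i$ is therefore parallel to $R_+(P_i)$ or to $R_-(P_i)$, with the reversed windows deleted.
Set $\eps_i=1$ in the first case and $\eps_i=0$ in the second.
Pushing these pieces onto the boundaries of the blocks makes $G$ carried by $\cB$.

Over a wall of weight $\omega$, the slabs give $\omega-1$ sheets of $G$, and the adjacent block gives one more.
Over $Q_i$, the slabs give $u_i-1$ sheets, $P_i$ gives $\eps_i$, and $P_{i-1}$ gives $1-\eps_{i-1}$.
The total is $u_i+\eps_i-\eps_{i-1}$.
This total is also correct when $Q_i$ is a window: there are then no slabs, and the block in which $Q_i$ is reversed loses its sheet.
The branch equations determine the weight on $Q_i'$.
So $G$ has the weights of $F_{u+\delta\eps}$.
\end{proof}

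\begin{cor}
\label{cor: incompressible}
Each $F_u$ is incompressible.
\end{cor}

\begin{proof}
Suppose not.
Compress a parallel copy of $F_u$, keep compressing in $M_{F_u}$ for as long as possible, and discard closed components.
By (S1), we obtain a Seifert surface $G$, and $\chi(G)>\chi(F_u)$.
This contradicts Proposition \ref{prop: neighbors} and \eqref{eq: chi}.
\end{proof}

\subsection{Arbitrary surfaces.}

The next argument is Kakimizu's \cite{kakimizu}.
We include it because his statement concerns links in $S^3$.

\begin{prop}
\label{prop: all}
Every incompressible Seifert surface $G$ is isotopic to some $F_u$.
\end{prop}

\begin{proof}
Consider the surfaces $F$ that are isotopic to some $F_u$, are transverse to $G$, and have boundary curves that alternate with those of $G$.
In the infinite cyclic cover $\widetilde X$, write $F_j$ and $G_j$ for the lifts, numbered in the direction of the co-orientation.
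Let $\ell$ be the number of lifts of $G$ that meet $F_0$.
Choose $F$ to minimize first $\ell$ and then $|F \cap G|$.
Both surfaces are incompressible and $X$ is irreducible, so the usual disk exchange shows that no curve of $F \cap G$ bounds a disk in either one.
If $\ell=0$, then we are done by Proposition \ref{prop: neighbors}.

Suppose that $\ell>0$, and say that $F_0$ meets $G_1,\dots,G_\ell$.
Since the boundary curves alternate, $\del F_0$ lies between two consecutive lifts of $G$.
So it lies below $G_\ell$ or above $G_1$.
The two cases are symmetric, and we treat the first.
Let $Z$ be the open region that lies between $F_{-1}$ and $F_0$ and also between $G_0$ and $G_\ell$.
It projects injectively to $X$.

Let $H$ be the frontier of the region below both $F_0$ and $G_\ell$, pushed slightly into that region.
The surface $F_0$ lies above $G_0$.
It also lies below $G_{\ell+1}$, so $G_\ell$ lies above $F_{-1}$.
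Hence $H \subset Z$, and $\del H$ is parallel to $\del F_0$.
Compress $H$ within $Z$ for as long as possible, and discard closed components.
By (S1), the result projects to a Seifert surface $F'$.

We claim that $F'$ is incompressible.
A compressing disk lifts to $\widetilde X$.
By innermost disk exchanges, we can make it miss $F_{-1} \cup F_0$.
We can then make it miss $G_0 \cup G_\ell$ in the same way.
The disks of $G_0 \cup G_\ell$ used in the second step miss the lifts of $F$, since no curve of $F \cap G$ bounds a disk.
So the compressing disk lies in $Z$, which is impossible.

Thus $F'$ is incompressible and disjoint from $F$.
By Proposition \ref{prop: neighbors}, it is isotopic to some $F_{u'}$.
Its boundary alternates with $\del G$, and its lift in $Z$ meets at most $\ell-1$ lifts of $G$.
This contradicts the choice of $F$.
\end{proof}

\section{Criteria for isotopy and disjointness.}
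\label{s: criteria}

For $u \in \cU$ and $1 \le j<m$, let
\[
y_j(u)=\sum_{i_j<i \le i_{j+1}} u_i,
\]
the total weight on the quadrilaterals $Q_i$ between two consecutive harmonic blocks.
By Lemma \ref{lem: sums}, the corresponding sum of the $s_i$ equals $\sigma_j$.
So $\sigma_j$ is a positive integer, and $y=(y_1,\dots,y_{m-1})$ maps $\cU$ onto the integer points of the box.

\begin{prop}
\label{prop: isotopy}
The surfaces $F_u$ and $F_{u'}$ are isotopic iff $y(u)=y(u')$.
\end{prop}

\begin{proof}
Moving across $P_i$ transfers one unit from $u_{i+1}$ to $u_i$.
At the two ends, moving across $P_0$ removes a unit from $u_1$, and moving across $P_N$ adds a unit to $u_N$.
For a non-harmonic block, the move and its inverse are isotopies.
Using them, we can make $u$ vanish before the first harmonic block and after the last one, or everywhere if $m=0$.
Between two consecutive harmonic blocks, transfer units to lower indices for as long as possible.
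The result there has some full entries $u_i=s_i$, then at most one partial entry, and then zeros, so it is determined by its sum.
Hence $y(u)=y(u')$ implies that $F_u$ and $F_{u'}$ are isotopic.

For the converse, choose lifts $\widetilde P_i \subset \widetilde X$ of the blocks so that $\widetilde P_{i-1}$ and $\widetilde P_i$ are adjacent along a lift of $Q_i$.
Let $\gamma_j$ be the core of $\widetilde P_{i_j}$.
These curves do not depend on $u$.
The lifts of $F_u$ cut $\widetilde X$ into copies of $M_{F_u}$, which we number in the direction of the co-orientation.
Passing from $\widetilde P_{i-1}$ to $\widetilde P_i$ through $Q_i$ crosses $u_i$ sheets against the co-orientation.
So the number of the copy containing $\gamma_j$ exceeds that of the copy containing $\gamma_{j+1}$ by $y_j(u)$.

We claim that $\gamma_j$ is not homotopic to a curve in any other copy.
By Lemma \ref{lem: stack}, $\gamma_j$ lies in a layer $Y$ within its own copy.
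The frontier of $Y$ is incompressible, by Corollary \ref{cor: incompressible}.
Given a homotopy from $\gamma_j$ to a curve outside of $Y$, make it transverse to the frontier and remove the inessential circles from the preimage.
The first remaining circle gives a homotopy within $Y$ from $\gamma_j$ into $R_+(Y)$ or $R_-(Y)$.
This contradicts \eqref{eq: excision}, since $\nu \ge 2$, and the claim follows.

An ambient isotopy carrying $F_u$ to $F_{u'}$ lifts to $\widetilde X$.
It carries each $\gamma_j$ to a homotopic curve, and it shifts the numbering of the copies by a constant.
By the claim, $y(u)=y(u')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Corollary \ref{cor: incompressible} and Proposition \ref{prop: all}, the incompressible Seifert surfaces are the $F_u$, up to isotopy.
A taut Seifert surface is incompressible, and the $F_u$ all have the same Euler characteristic, so they are all taut.
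Proposition \ref{prop: isotopy} gives the bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: kakimizu}]
If $y(u)$ and $y'$ have disjoint representatives, then $y'=y(u+\delta\eps)$ for some $\eps$, by Proposition \ref{prop: neighbors}.
The sums telescope to give $y'_j-y_j(u)=\eps_{i_{j+1}}-\eps_{i_j}$.
Take $\eta_j=\eps_{i_j}$.

Conversely, suppose that $y'_j-y_j=\eta_{j+1}-\eta_j$ for all $j$, and choose $u$ with $y(u)=y$.
Set $\eps_{i_j}=\eta_j$, and extend $\eps$ as follows.
If $\eta_{j+1}>\eta_j$, then $y_j<\sigma_j$, so $u_i<s_i$ for some $i_j<i \le i_{j+1}$.
Let $\eps$ step up between $i-1$ and $i$.
If $\eta_{j+1}<\eta_j$, then let it step down at an index in this range with $u_i>0$.
Keep it constant everywhere else.
Then $u+\delta\eps$ lies in $\cU$ and maps to $y'$, and Lemma \ref{lem: stack} gives disjoint representatives.

The condition on $y'-y$ says that every sum of consecutive entries lies in $\{-1,0,1\}$.
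This is the adjacency relation in the triangulation of $\bR^{m-1}$ by the hyperplanes $y_j+\dots+y_{j'} \in \bZ$, which is the affine Coxeter complex of type $A$.
That triangulation is a flag complex, and the box is a full subcomplex of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: layers}]
We may take $F=F_u$.
The formula for $\chi(F)$ follows from \eqref{eq: chi} and Lemma \ref{lem: sums}, with $h=-1$ and $h'=n$.
Step 1 in the proof of Proposition \ref{prop: neighbors} builds $M_F$ by gluing balls and solid tori along disks, so $M_F$ is a handlebody.

Lemma \ref{lem: stack} cuts $M_F$ along Seifert surfaces into one region for each block.
The harmonic blocks give layers of the stated multiplicities.
The other regions are products, and we absorb them into their neighbors.
Finally, \eqref{eq: excision} and the long exact sequences of the successive triples show that the order of $H_1(M_F,R_-(M_F))$ is the product of the multiplicities.
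\end{proof}

\end{document}
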